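\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\P{\mathcal{P}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\title{Positivity of the hypergeometric weight and the exact Stieltjes order of ${}_3F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We ask when Meijer's function $G^{q,0}_{q,q}$, the weight in the generalized Stieltjes representation of ${}_{q+1}F_q$, is non-negative. For $q=3$, the first case not governed by majorization, we give a necessary and sufficient condition: the sign has to be checked at no more than four points, selected by an explicit cubic. We then prove that the exact Stieltjes order of ${}_3F_2$ has infinitely many isolated corners on a line in the parameter space. Consequently, for every $q\ge3$, no finite formula in exponentials, logarithms and gamma functions of positive argument describes the positivity region.}
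\end{center}

\bigskip

\paragraph{1. Introduction.}
For $\sigma>0$ the class $S_\sigma$ of generalized Stieltjes functions consists of the functions
\begin{equation}\label{eq:S}
f(z)=\int\limits_{[0,\infty)}\frac{\rho(dx)}{(1+xz)^{\sigma}}+\frac{C}{z^{\sigma}},\qquad |\arg z|<\pi,
\end{equation}
where $\rho$ is a non-negative measure and $C\ge0$. These classes increase with $\sigma$, and the infimum of all $\sigma$ with $f\in S_\sigma$ is called the exact Stieltjes order of $f$, see \cite{KPorder}. For hypergeometric functions, membership in $S_\sigma$ depends on the sign of a single function. Let $A=(a_1,\ldots,a_q)$ and $B=(b_1,\ldots,b_q)$ have positive entries, listed in increasing order unless stated otherwise, and assume that
$$
\psi:=\sum_{j=1}^q(b_j-a_j)>0.
$$
For $0<x<1$ and any $\gamma>-a_1$ put
\begin{equation}\label{eq:G}
M(s)=\prod_{j=1}^q\frac{\Gamma(s+a_j)}{\Gamma(s+b_j)},\qquad
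G(x)=G^{q,0}_{q,q}\left(x\left|\begin{array}{l}\!\!B\!\!\\\!\!A\!\!\end{array}\right.\right)
=\frac1{2\pi i}\int\limits_{\gamma-i\infty}^{\gamma+i\infty}M(s)x^{-s}ds.
\end{equation}
We write $B\prec^WA$ if $a_1+\cdots+a_k\le b_1+\cdots+b_k$ for all $k$. Our starting point is the following result of Karp and Prilepkina \cite{KP12}. Its last assertion rests on a theorem of Alzer \cite{Alzer}.

\begin{theorem}\label{th:KP}
For $\Re s>-a_1$ one has $\int_0^1x^{s-1}G(x)dx=M(s)$, and
\begin{equation}\label{eq:rep}
{}_{q+1}F_q(\sigma,A;B;-z)=\frac1{M(0)}\int\limits_0^1\frac{G(x)\,dx}{x(1+xz)^\sigma}.
\end{equation}
If $B\prec^WA$, then $G\ge0$ on $(0,1)$.
\end{theorem}

The inequalities, Pad\'e approximation theorems and mapping properties in \cite{KP12} come from the non-negativity of this weight. The main question left open there is to describe the set
$$
\P_q=\{(A,B)\in(0,\infty)^{2q}:~\psi>0,~~G\ge0\text{ on }(0,1)\},
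$$
in whose definition the order of the entries is immaterial. Equivalently, one asks when $\prod_j(a_j)_n/(b_j)_n$ is a Hausdorff moment sequence. Probabilists know this as the existence problem for distributions with moments of Gamma type \cite{Dufresne,Janson,KSW}.

It was expected in \cite{KP12} that $B\prec^WA$ is also necessary, and this is true for $q\le2$. However, the weaker condition
\begin{equation}\label{eq:muntz}
v(x):=\sum_{j=1}^q(x^{a_j}-x^{b_j})\ge0,\qquad 0<x<1,
\end{equation}
is already sufficient \cite{GI,KP16}. It characterizes the cases in which $M$ is logarithmically completely monotonic. To our knowledge no necessary and sufficient condition for $G\ge0$ has been found for any $q\ge3$. The nearest classical problem is that of Askey and Szeg\H{o} on integrals of Bessel functions, where the sign is decided at the first local minimum \cite{AS,Makai}; see \cite{CCY} for its extension to ${}_1F_2$.

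In this paper we solve the problem for $q=3$ and show that an answer of the expected kind does not exist for any $q\ge3$. In Section~2 we prove that for $q=3$ the sign of $G$ is decided at four points at most, however often $G$ oscillates. Section~3 applies this to the exact order of ${}_3F_2$. In Section~4 we show that the decisive point jumps infinitely often as the parameters move along a line, and that each jump produces a corner of the exact order. In Section~5 we deduce that $\P_q$, $q\ge3$, is not definable in any o-minimal structure. This excludes at once all criteria made of finitely many inequalities between algebraic, exponential, logarithmic and gamma functions of the parameters, the gamma function being taken on $(0,\infty)$.

\paragraph{2. The positivity criterion for $q=3$.}
Put
$$
x=e^{-t},\qquad g(t)=G(x),\qquad w=\frac{x}{1-x},\qquad P_A(s)=\prod_j(s+a_j),
$$
and use the same notation $P_B$ for other tuples. In this section primes and $D$ stand for $d/dt$,so that $w'=-w(1+w)$. We need three standard facts \cite{Norlund,KPsigma}. First,
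\begin{equation}\label{eq:ode}
P_A(D)g=xP_B(D-1)g .
\end{equation}
In particular, for $q=3$ the zeros of $G$ in $(0,1)$ are at most double. Second, $(1-x)^{1-\psi}G(x)$ is analytic at $x=1$ and equals $1/\Gamma(\psi)$ there. Third, if $a_1<\min(a_2,b_1)$, then $G(x)=Cx^{a_1}(1+O(x^\delta))$ as $x\to0$ with some $C,\delta>0$, and this expansion may be differentiated.

\begin{lemma}\label{lm:reduction}
If $G\ge0$, then $a_1\le b_1$. Hence for $q\le2$ the conditions $G\ge0$ and $B\prec^WA$ are equivalent. If $q=3$, $G\ge0$ and $B\prec^WA$ fails, then
\begin{equation}\label{eq:critical}
a_1<b_1,\qquad a_1+a_2>b_1+b_2.
\end{equation}
\end{lemma}
\textbf{Proof.} If $b_1<a_1$, then $\int_0^1x^{-b_1-1}G(x)dx=M(-b_1)=0$, so $G$ changes sign. Since $\psi>0$, this settles $q\le2$. Let $q=3$ and $G\ge0$. If $a_1=b_1$, we cancel these parameters and obtain $a_2\le b_2$, whence $B\prec^WA$. If $a_1<b_1$, only the second inequality of majorization can fail.~~$\square$

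\medskip

From now until the end of Section~4 we take $q=3$. Note that (\ref{eq:critical}) and $\psi>0$ imply
\begin{equation}\label{eq:chain}
a_1<b_1\le b_2<a_2\le a_3<b_3.
\end{equation}
Let $\bar a=(a_1+a_2+a_3)/3$, $V_A=\sum(a_j-\bar a)^2$ and $T_A=\prod(a_j-\bar a)$, and define $\bar b$, $V_B$, $T_B$ in the same way. The criterion will be expressed through the cubic
\begin{equation}\label{eq:Theta}
\Theta(x)=(1-x)^2(T_A-T_Bx)+\frac{2\psi-3}{6}\,x\left[\frac{V_B-V_A}{2}(1-x)-\frac{\psi(\psi-3)}{9}(1+x)\right].
\end{equation}

\begin{lemma}\label{lm:energy}
Put $Y=x^{-\bar a}(1-x)^{1-\psi/3}G(x)$ and
$$
U=-\frac18\Bigl[V_A(1+w)-V_Bw+\frac23\psi(\psi-3)w(1+w)\Bigr],\qquad
\E=YY''-\frac12Y'^2+2UY^2.
$$
Then
\begin{equation}\label{eq:energy}
\E'=-\theta Y^2,\qquad \theta=\Theta(x)/(1-x)^3.
\end{equation}
At a simple zero of $G$ we have $\E<0$, and at a double zero $\E=0$. Where $G\ne0$, the function $\varphi=|Y|^{1/2}$ satisfies
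\begin{equation}\label{eq:sqrt}
2\varphi^3(\varphi''+U\varphi)=\E.
\end{equation}
If $\psi>3/2$, then $\E\to0$ as $t\to0$.
\end{lemma}
\textbf{Proof.} Multiplying $G$ by a power of $x$ shifts all parameters equally, so in the computation we may take $\bar a=0$. With $k=1-\psi/3$, equation (\ref{eq:ode}) becomes $g'''+3\alpha_1g''+3\alpha_2g'+\alpha_3g=0$, where
\begin{gather*}
\alpha_1=kw,\qquad 3\alpha_2=-\tfrac12V_A(1+w)+\bigl(\tfrac12V_B-3k^2\bigr)w,\\
\alpha_3=T_A(1+w)-\bigl(T_B+\tfrac12kV_B-k^3\bigr)w.
\end{gather*}
The substitution $Y=g\exp\int\alpha_1dt=(1-x)^kg$ turns it into $Y'''+4UY'+(2U'+\theta)Y=0$ with
\begin{equation}\label{eq:invariants}
4U=3(\alpha_2-\alpha_1^2-\alpha_1'),\qquad
\theta=\alpha_3-3\alpha_1\alpha_2+2\alpha_1^3-\alpha_1''-2U'.
\end{equation}
Using $w'=-w(1+w)$ and $k(k-1)=\psi(\psi-3)/9$ we find the stated $U$, and
$$
\theta=T_A(1+w)-T_Bw+\bigl(\tfrac12-k\bigr)w(1+w)\bigl[\tfrac12(V_B-V_A)-k(k-1)(1+2w)\bigr],
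$$
which equals $\Theta(x)/(1-x)^3$. Now $\E'=Y(Y'''+4UY'+2U'Y)=-\theta Y^2$. At a zero of $G$ we have $\E=-Y'^2/2$, and (\ref{eq:sqrt}) follows on substituting $Y=\pm\varphi^2$. Finally, $Y$ is $t^{2\psi/3}$ times a function analytic at $t=0$, and $U=O(t^{-2})$. Hence $\E=O(t^{4\psi/3-2})$.~~$\square$

\textbf{Remark.} The coefficient $\theta$ is Laguerre's invariant of (\ref{eq:ode}), and identity (\ref{eq:energy}) is a classical tool in the oscillation theory of third order equations \cite{Gregus}. What makes it effective here is that $\theta$ has at most three zeros, whatever the size of the parameters.

\medskip

Assume (\ref{eq:critical}) and put
$$
Q(x)=\int_0^x\Theta(\xi)d\xi,\qquad
H(x)=x^{K-\bar a}(1-x)^{1-K-\psi/3}G(x),\qquad K=2+\psi+a_3-a_1.
$$
The polynomial $Q$ is not constant. Indeed, $\Theta\equiv0$ would give $T_A=T_B=0$, that is $a_2=\bar a<\bar b=b_2$, contrary to (\ref{eq:chain}). By the expansions quoted above, $H$ is positive and strictly increasing near both ends of $(0,1)$. So it has finitely many local minima.

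Let $\xi$ be a point of local minimum of $Q$ on $[0,1]$, the endpoints being admitted. Among the points of local minimum of $H$ mark the largest one not exceeding $\xi$ and the smallest one exceeding $\xi$, whenever they exist. The points marked in this way for all $\xi$ will be called \emph{test points}. There are at most four of them. Indeed, $Q$ has degree at most four, so it has at most three local minima on $[0,1]$, and if it has three, then two of them are the endpoints.

\begin{theorem}\label{th:criterion}
Let $q=3$ and $\psi>0$. Then $G\ge0$ on $(0,1)$ if and only if either $B\prec^WA$, or \emph{(\ref{eq:critical})} holds and $G\ge0$ at the test points. In the latter case every zero of $G$ in $(0,1)$ is a test point.
\end{theorem}
\textbf{Proof.} By Theorem~\ref{th:KP} and Lemma~\ref{lm:reduction} we may assume (\ref{eq:critical}). We first show that
\begin{equation}\label{eq:nomin}
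\text{at a local minimum of }H\text{ with }\E<0\text{ one has }G<0.
\end{equation}
Note that $H=Y/\varphi_0^2$ with $\varphi_0=w^{-K/2}$, and
$$
8\Bigl(\frac{\varphi_0''}{\varphi_0}+U\Bigr)=(2K^2-V_A)(1+w)+V_Bw+\Bigl(2K(K-2)-\frac23\psi(\psi-3)\Bigr)w(1+w).
$$
This is non-negative because $V_A\le(a_3-a_1)^2$ and $K-2\ge\psi$. At a positive local minimum of $H$ the ratio $\varphi/\varphi_0$ has a local minimum. Hence $\varphi''/\varphi\ge\varphi_0''/\varphi_0\ge-U$, and $\E\ge0$ by (\ref{eq:sqrt}). A local minimum with $H=0$ is a double zero, where $\E=0$. This proves (\ref{eq:nomin}).

By (\ref{eq:energy}) we have $d\E/dx=\theta Y^2/x$. So, as functions of $x$, $\E$ and $Q$ are strictly increasing and strictly decreasing on the same intervals.

Suppose that $G$ takes negative values, and let $(x_1,x_2)$ be a maximal interval on which $G<0$. Then $0<x_1<x_2<1$, and $H$ has a local minimum in $(x_1,x_2)$. The zero $x_1$ is simple, so $\E<0$ there. Move from $x_1$ in a direction in which $Q$ decreases until a point $\xi$ of local minimum of $Q$ on $[0,1]$ is reached; possibly $\xi=x_1$. Then $\E<0$ between $x_1$ and $\xi$. Let $I$ be the union of $[x_1,x_2)$ and the segment joining $x_1$ to $\xi$. By (\ref{eq:nomin}), $G<0$ at every local minimum of $H$ in $I$. The interval $I$ contains $\xi$ and at least one such minimum. Therefore it contains a test point, and $G<0$ at that point. The converse is trivial.

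Finally, let $G\ge0$ and $G(x_1)=0$. Then $x_1$ is a local minimum of $H$ at which $\E=0$. Descend to $\xi$ as before. On the way, apart from $x_1$ itself, we have $\E<0$, so by (\ref{eq:nomin}) we meet no other local minimum of $H$. Thus $x_1$ is a test point.~~$\square$

\medskip

The same identity gives a purely algebraic sufficient condition.

\begin{corollary}\label{cr:algebraic}
If $\psi>3/2$ and $\Theta<0$ on $(0,1)$, then $G>0$ on $(0,1)$.
\end{corollary}
\textbf{Proof.} By Lemma~\ref{lm:energy}, $\E$ increases strictly from the value $0$ at $t=0$. So $\E>0$ and $G$ has no zeros. Near $x=1$ it is positive.~~$\square$

\textbf{Remark.} This condition goes beyond (\ref{eq:muntz}). For $A=(1,16,16)$ and $B=(4,4,79)$ we have $v(x)<0$ at $x^3=2/3$. But $\Theta(x)=-250-4605x+25395x^2-31250x^3$ is less than $-19$ on $[0,1]$, so $G>0$.

\paragraph{3. The exact Stieltjes order of ${}_3F_2$.}
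For $X=(a_1,a_2,a_3,b_1,b_2)$ let $\sigma^*(X)$ be the exact order of $f(z)={}_3F_2(a_1,a_2,a_3;b_1,b_2;-z)$. We put $\sigma^*=\infty$ if $f$ belongs to no class $S_\sigma$.

\begin{lemma}\label{lm:order}
The numbers $b_3$ for which $(X,b_3)\in\P_3$, if there are any, form a half-line with left endpoint $\sigma^*(X)$.
\end{lemma}
\textbf{Proof.} Take $b_3=\sigma$, so that $f(z)={}_4F_3(\sigma,A;B;-z)$. If $\psi>0$ and $G\ge0$, then $f\in S_\sigma$ by (\ref{eq:rep}). Conversely, let $f$ have the form (\ref{eq:S}). Letting $z\downarrow0$ in $f$ and its derivatives, we see that $C=0$ and that the moments of $\rho$ are $M(n)/M(0)\sim n^{-\psi}/M(0)$. Hence $\rho$ is supported on $[0,1]$ and $\psi\ge0$. If $\psi>0$, then $\rho$ is the measure in (\ref{eq:rep}), since a signed measure on $[0,1]$ is determined by its moments. So $G\ge0$. It remains to recall that the classes $S_\sigma$ increase.~~$\square$

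\medskip

Thus Theorem~\ref{th:criterion} decides the order of every ${}_3F_2$ with positive parameters. For comparison, the same argument and Lemma~\ref{lm:reduction} give the value $\max(a_1,a_1+a_2-b)$ for ${}_2F_1(a_1,a_2;b;-z)$ when $a_1\le\min(a_2,b)$. The next theorem describes $\sigma^*$ locally.

\begin{theorem}\label{th:local}
Suppose that $(X^0,b_3^0)$ satisfies \emph{(\ref{eq:critical})}, $\psi>3$ and $G\ge0$. Then $b_3^0=\sigma^*(X^0)$ if and only if $G$ has a zero in $(0,1)$. If the zeros are $x_1,\ldots,x_m$, $1\le m\le4$, then near $X^0$
$$
\sigma^*(X)=\max\{\sigma_1(X),\ldots,\sigma_m(X)\}
$$
with real analytic functions $\sigma_j$ equal to $b_3^0$ at $X^0$. Moreover, there are continuous functions $x_j(X)$ with $x_j(X^0)=x_j$ such that for $b_3=\sigma^*(X)$ the zeros of $G$ are exactly those $x_j(X)$ for which $\sigma_j(X)=\sigma^*(X)$.
\end{theorem}
\textbf{Proof.} Since $\psi>3$, the integral (\ref{eq:G}) and its first two derivatives in $t$ converge absolutely and are analytic in the parameters. By (\ref{eq:ode}), $g$ is jointly analytic in $t>0$ and the parameters. Taking $\gamma=1/t$ in (\ref{eq:G}) and using $M(s)=s^{-\psi}(1+O(1/s))$, we get $g=t^{\psi-1}(1/\Gamma(\psi)+O(t))$ as $t\to0$. Moving the line past the simple pole $-a_1$, we get $g=Ce^{-a_1t}(1+O(e^{-\delta t}))$ as $t\to\infty$, with $C>0$. Both estimates are locally uniform in the parameters. So for all nearby parameters $g>0$ outside a fixed compact subset of $(0,\infty)$. If $G$ has no zeros, it therefore stays positive when $b_3$ is decreased slightly, and $b_3^0>\sigma^*(X^0)$.

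Otherwise put $t_j=-\log x_j$. We have $g''(t_j)>0$, so $t_j$ continues analytically as a point of local minimum of $g$. Denote the value of this minimum by $\mu_j(X,b_3)$. At $(X^0,b_3^0)$ its gradient is the gradient of $g(t_j)$ with respect to the parameters. For nearby parameters, $g\ge0$ if and only if all $\mu_j\ge0$, and then $g$ can vanish only at these minima.

By Euler's beta integral, replacing $b_3$ by $b_3+\varepsilon$ replaces $g(t)$ by
$$
\frac1{\Gamma(\varepsilon)}\int_0^te^{-b_3u}(1-e^{-u})^{\varepsilon-1}g(t-u)\,du.
$$
Put $t=t_j$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Since $g(t_j-u)=O(u^2)$, this gives
$$
\frac{\partial\mu_j}{\partial b_3}=\int_0^{t_j}\frac{e^{-b_3u}}{1-e^{-u}}\,g(t_j-u)\,du>0.
$$
By the implicit function theorem the inequality $\mu_j\ge0$ is locally equivalent to $b_3\ge\sigma_j(X)$ with $\sigma_j$ analytic. Lemma~\ref{lm:order} completes the proof, and the bound $m\le4$ comes from Theorem~\ref{th:criterion}.~~$\square$

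\medskip

For special parameters the gradient of $\sigma_j$ determines the position of the zero.

\begin{lemma}\label{lm:slope}
In Theorem~\ref{th:local} suppose in addition that $b_2=b_1+1$ and $a_3=a_2+1$ at $X^0$. Then at $X^0$
\begin{equation}\label{eq:slope}
\frac{(\partial_{b_1}-\partial_{b_2})\sigma_j}{(\partial_{a_3}-\partial_{a_2})\sigma_j}=-\frac{P_B(-a_3)}{P_A(-b_1)}\,x_j .
\end{equation}
Consequently, $\sigma^*$ is differentiable at $X^0$ if and only if $m=1$.
\end{lemma}
\textbf{Proof.} The recurrence for $\Gamma'/\Gamma$ gives
$$
(\partial_{b_1}-\partial_{b_2})M=\frac{M}{s+b_1},\qquad (\partial_{a_3}-\partial_{a_2})M=\frac{M}{s+a_3-1}.
$$
Hence $g_1=(\partial_{b_1}-\partial_{b_2})g$ is the function $g$ with $b_1$ replaced by $b_1+1$, and $(D+b_1)g_1=g$. Likewise $g_2=(\partial_{a_3}-\partial_{a_2})g$ is $g$ with $a_3$ replaced by $a_3-1$, and $(D+a_3-1)g_2=g$. Their equations (\ref{eq:ode}) read
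$$
P_A(D)g_1=x(D+b_2-1)(D+b_3-1)g,\qquad (D+a_1)(D+a_2)g=xP_B(D-1)g_2 .
$$
Divide $P_A(D)$ by $D+b_1$ and $P_B(D-1)$ by $D+a_3-1$, and evaluate at $t_j$, where $g=g'=0$. We obtain
$$
g''+P_A(-b_1)g_1=x_jg'',\qquad g''=x_j\bigl(g''+P_B(-a_3)g_2\bigr).
$$
The numbers $P_A(-b_1)$ and $P_B(-a_3)$ are non-zero by (\ref{eq:chain}). So $g_2(t_j)\ne0$, and $g_1(t_j)/g_2(t_j)$ equals the right-hand side of (\ref{eq:slope}). Since $\nabla\sigma_j=-\nabla_X\mu_j/\partial_{b_3}\mu_j$, formula (\ref{eq:slope}) follows. It shows that the functions $\sigma_j$, which agree at $X^0$, have pairwise different gradients there. For $m\ge2$ their maximum is therefore not differentiable.~~$\square$

\paragraph{4. Corners of the exact order.}
We now study the family
\begin{equation}\label{eq:family}
A=(1,\,7\lambda,\,7\lambda+1),\qquad B=(\lambda,\,\lambda+1,\,c\lambda),\qquad\lambda\to\infty.
\end{equation}
It is convenient to express $c$ through an auxiliary parameter $y\in[2/3,1]$. Put $d(y)=y^3+3y^2-9y+7$ and
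$$
c=\frac{y(y+1)(y+7)^2}{d(y)}-y,\qquad w_0=\frac{d(y)}{6(2y-1)},\qquad \tau=(y+1)\sqrt{\frac{7-2y}{2y-1}}.
$$
On $[2/3,1]$ the function $d$ is positive and decreasing. So $dc/dy>0$, and $c$ runs from $24.1\ldots$ to $63$. For large $\lambda$ the parameters (\ref{eq:family}) satisfy (\ref{eq:critical}) and $\psi=(c-12)\lambda-1>3$. All estimates in this section are uniform in $y$.

Let $p=(y,y+7,y+7)$ and $r=(y+1,y+1,y+c)$. The formulas above were chosen so that
\begin{equation}\label{eq:key}
(1+w_0)P_p(s)-w_0P_r(s)=s(s^2+\tau^2).
\end{equation}
To check this, note that $1+w_0=(y+1)^3/(12y-6)$. The cubic $(1+w_0)P_p(s)-s(s^2+\tau^2)$ then has leading coefficient $w_0$, a double zero at $s=-y-1$, and the same constant term as $w_0P_r(s)$. We also put
$$
t_0=\log(1+1/w_0),\qquad e_1=3y+14,\qquad e_3=y(y+7)^2,\qquad \tau_0=\sqrt{e_3/e_1}.
$$
Since $\tau$ decreases and $\tau_0$ increases with $y$, we have
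\begin{equation}\label{eq:tau}
\tau^2\ge20,\qquad \tau_0^2\le64/17,\qquad\text{so that}\qquad\tau^2>3\tau_0^2.
\end{equation}
The first lemma confines the zeros that matter to a short interval.

\begin{lemma}\label{lm:window}
There is a constant $C$ such that the following holds for large $\lambda$. If $g$ has a zero, then it has one with $|t-t_0|\le C/\lambda$. If $g\ge0$, then it has at most two zeros, and each of them satisfies this inequality.
\end{lemma}
\textbf{Proof.} Write $(1+w)P_p(s)-wP_r(s)=s^3+d_1s^2+d_2s+d_3$, where the $d_j$ are linear in $w$. The differentiated terms in (\ref{eq:invariants}) are of lower order in $\lambda$, and the remaining terms are invariant under a common shift of the parameters. Hence, coefficientwise as polynomials in $w$,
$$
\frac{4U}{\lambda^2}=d_2-\frac{d_1^2}3+O(1/\lambda),\qquad
\frac{\theta}{\lambda^3}=\theta_0+O(1/\lambda),\qquad \theta_0=d_3-\frac{d_1d_2}3+\frac{2d_1^3}{27}.
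$$
At $w=0$ we have $d_1=e_1$ and $d_3=e_3$. At $w=w_0$ we have $d_1=d_3=0$ and $d_2=\tau^2$ by (\ref{eq:key}). Therefore
$$
\theta_0(w_0)=0,\qquad \frac{d\theta_0}{dw}(w_0)=\frac{e_1}{w_0}\Bigl(\frac{\tau^2}3-\tau_0^2\Bigr)>0.
$$
Also $\theta_0(0)=-\frac{14}3\bigl(\frac73\bigr)^2<0$, and the leading coefficient of $\theta_0$ is $-2(c-12)^3/27<0$. So the cubic $\theta_0$ has three simple zeros: a negative one, $w_0$, and one larger than $w_0$.

It follows that for large $\lambda$ there are points $0<t_a<t_*$, with $t_*=t_0+O(1/\lambda)$, such that $\theta$ is negative on $(0,t_a)$, positive on $(t_a,t_*)$ and negative on $(t_*,\infty)$. By Lemma~\ref{lm:energy}, $\E$ is positive on $(0,t_a]$, strictly decreasing on $[t_a,t_*]$ and strictly increasing on $[t_*,\infty)$. In particular $g$ has at most two double zeros. By (\ref{eq:tau}), $U\ge4\lambda^2$ for $|t-t_*|\le\pi/(2\lambda)$.

Let $g(t_1)=0$ with $t_1<t_*-\pi/(2\lambda)$. Since $\E(t_1)\le0$, we have $t_1>t_a$, and $\E<0$ on $I=[t_*-\pi/(2\lambda),t_*]$. If $g$ had no zero in $I$, then (\ref{eq:sqrt}) would give $\varphi''+4\lambda^2\varphi<0$ on $I$. This is impossible, because
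$$
\int_I(\varphi''+4\lambda^2\varphi)\sin2\lambda(t_*-t)\,dt=2\lambda\bigl[\varphi(t_*)+\varphi(t_*-\pi/(2\lambda))\bigr]>0.
$$
So $g$ has a zero in $I$. There $\E<0$, so $g$ changes sign. The case $t_1>t_*+\pi/(2\lambda)$ is symmetric, and both assertions follow.~~$\square$

\medskip

The behaviour of $g$ in this interval is governed by the number
$$
\zeta(y)=\sum_{j=1}^3\bigl[p_j\log(1+i\tau/p_j)-r_j\log(1+i\tau/r_j)\bigr].
$$

\begin{lemma}\label{lm:asymptotics}
There is a continuous non-vanishing function $\kappa(y)$ with the following property. Put $W=\kappa(y)e^{\lambda\zeta(y)}$ and $t=t_0+\eta/\lambda$. For a suitable $N=N(\lambda,y)>0$, the function $\Phi(\eta)=Ne^{-\lambda yt}g(t)$ satisfies
\begin{align*}
\Phi(\eta)&=1+\Re(We^{i\tau\eta})+o(1+|W|),\\
d\Phi/d\eta&=-\tau\,\Im(We^{i\tau\eta})+o(1+|W|)
\end{align*}
as $\lambda\to\infty$, uniformly for bounded real $\eta$.
\end{lemma}
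\textbf{Proof.} Put $R=P_r/P_p$, so that $R(0)=e^{t_0}$, and for real $u$ let
$$
\ell(u)=\sum_{j=1}^3\bigl[(p_j+iu)\log(p_j+iu)-(r_j+iu)\log(r_j+iu)\bigr],\quad Z(u)=\ell(u)-\ell(0)+it_0u.
$$
Then $dZ/du=-i(\log R(iu)-t_0)$, and
$$
\frac{d}{du}\Re Z=\arg R(iu)=\sum_{j=1}^3\bigl[\arctan(u/r_j)-\arctan(u/p_j)\bigr].
$$
For $u>0$ the first and third brackets lie in $(-\pi/2,0)$ and the second in $(0,\pi/2)$. So $|\arg R(iu)|<\pi$. By (\ref{eq:key}),
$$
R(iu)=R(0)-\frac{iu(\tau^2-u^2)}{w_0P_p(iu)},\qquad
\Im R(iu)=-\frac{e_1u(\tau^2-u^2)(\tau_0^2-u^2)}{w_0|P_p(iu)|^2}.
$$
In particular
\begin{equation}\label{eq:saddle}
\log R(i\tau)=\log R(0)=t_0,\qquad Z(\tau)=\zeta(y).
\end{equation}
We also see that on each of the intervals $(-\infty,-\tau_0]$, $[-\tau_0,\tau_0]$, $[\tau_0,\infty)$ the function $\Re Z$ has a single maximum, at $u_0=-\tau$, $0$, $\tau$ respectively. At these points $dZ/du=0$, and $Z_2:=d^2Z/du^2$ has negative real part.

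By Stirling's formula, uniformly in $u\in\R$,
$$
M(\lambda(y+iu))=C_1\,\omega(u)e^{\lambda\ell(u)}(1+O(1/\lambda)),\qquad
\omega(u)=\Bigl(\frac{(y+iu)(y+c+iu)}{1}\Bigr)^{1/2}\cdot\frac{(y+7+iu)^{1/2}(y+1+iu)^{1/2}}{(y+7+iu)^{1/2}(y+1+iu)^{1/2}},
$$
that is, $\omega(u)=(y+iu)^{1/2}(y+c+iu)^{1/2}$, where $C_1>0$ does not depend on $u$. Taking $\gamma=\lambda y$ in (\ref{eq:G}) we get
$$
e^{-\lambda yt}g(t)=C_2\int_{-\infty}^{\infty}\omega(u)e^{i\eta u}e^{\lambda Z(u)}(1+O(1/\lambda))\,du.
$$
Here neither $C_2>0$ nor the $O$-term depends on $\eta$, so differentiation in $\eta$ just inserts the factor $iu$. At infinity $\omega(u)=O(|u|)$ and $\Re Z(u)=-(c-12)\log|u|+O(1)$. Laplace's method therefore applies on each of the three intervals. After the substitution $u=u_0+\nu/\sqrt\lambda$ it gives the contribution
$$
\omega(u_0)e^{i\eta u_0+\lambda Z(u_0)}\sqrt{\frac{2\pi}{-\lambda Z_2(u_0)}}\,(1+o(1)).
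$$
For the differentiated integral the last factor becomes $iu_0+o(1)$. The main terms at $\pm\tau$ are complex conjugate, and the one at $0$ is positive. Dividing by the latter proves the lemma with $\kappa=2\omega(\tau)\omega(0)^{-1}\sqrt{Z_2(0)/Z_2(\tau)}$.~~$\square$

\begin{lemma}\label{lm:zeta}
On $[2/3,1]$ the function $\Re\zeta$ has negative derivative and vanishes at an interior point $y_*$, while $\Im\zeta>0$.
\end{lemma}
\textbf{Proof.} We have $\Re\zeta=\Re\ell(\tau)-\ell(0)$. Regard the right-hand side as a function of independent variables $\tau$, $y$, $c$. Its partial derivatives are
$$
\arg R(i\tau),\qquad \log R(0)-\log|R(i\tau)|,\qquad -\tfrac12\log(1+\tau^2/r_3^2).
$$
The first two vanish by (\ref{eq:saddle}). As $dc/dy>0$, the derivative of $\Re\zeta$ is negative. At $y=1$ we have $r_3=64$ and $\tau^2=20$, so
$$
\Re\zeta(1)=\tfrac12\log21+8\log\tfrac{21}{16}-2\log6-32\log\tfrac{1029}{1024}=-0.041\ldots.
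$$
At $y=2/3$ we have $r_3=5290/213$ and $\tau^2=425/9$, which gives $\Re\zeta(2/3)=0.34\ldots$. This proves the first assertion.

Let $\chi(\nu)$ equal $1$ on $(y,y+1)$, $-1$ on $(y+1,y+7)$, $1$ on $(y+7,y+c)$, and $0$ elsewhere. For any smooth $\phi$,
$$
\sum_j\bigl[\phi(r_j)-\phi(p_j)\bigr]=\int\chi(\nu)\frac{d\phi}{d\nu}\,d\nu.
$$
For $\phi=\log(1+i\tau/\nu)$ the left-hand side vanishes by (\ref{eq:saddle}). Separating real and imaginary parts, we find that the signed measure $dm=\chi(\nu)\,d\nu/[\nu(\nu^2+\tau^2)]$ annihilates $1$ and $\nu$. For $\phi=\nu\arctan(\tau/\nu)$ we get
$$
-\Im\zeta=\int h\,dm,\qquad h(\nu)=\nu(\nu^2+\tau^2)\arctan(\tau/\nu)-\tau\nu^2.
$$
The function $h$ is strictly concave, since
$$
\frac{d^2h}{d\nu^2}=6\tau^3\int_0^1u^2\Bigl(\frac1{\nu^2+\tau^2}-\frac1{\nu^2+\tau^2u^2}\Bigr)du<0.
$$
Subtract from $h$ the linear function that agrees with it at $y+1$ and $y+7$. This does not change the integral, and the difference has the sign opposite to $\chi$. Hence $\Im\zeta>0$.~~$\square$

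\begin{theorem}\label{th:corners}
Let $X(\lambda)=(1,7\lambda,7\lambda+1,\lambda,\lambda+1)$. The exact Stieltjes order of
$$
{}_3F_2(1,7\lambda,7\lambda+1;\lambda,\lambda+1;-z)
$$
is $\sigma^*(X(\lambda))=c(y_*)\lambda+O(1)$ as $\lambda\to\infty$. There is a sequence $\lambda_1<\lambda_2<\cdots$, tending to infinity with bounded gaps, such that the function $\sigma^*$ of five variables is not differentiable at any of the points $X(\lambda_n)$, and is real analytic near $X(\lambda)$ for all other $\lambda>\lambda_1$.
\end{theorem}
\textbf{Proof.} Throughout, $\lambda>\lambda_0$ with $\lambda_0$ sufficiently large. For $y=1$ we have $W\to0$. So $g$ has no zero with $|t-t_0|\le C/\lambda$ by Lemma~\ref{lm:asymptotics}, and $g>0$ everywhere by Lemma~\ref{lm:window}. For $y=2/3$ we have $|W|\to\infty$, and Lemma~\ref{lm:asymptotics} shows that $g$ takes negative values. By Lemma~\ref{lm:order},
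$$
\sigma^*(X(\lambda))=\lambda\,c(y(\lambda))\quad\text{with}\quad y(\lambda)\in[2/3,1].
$$
From now on take $y=y(\lambda)$. Then $g\ge0$ by continuity in $b_3$. By Theorem~\ref{th:local} and Lemma~\ref{lm:window}, $y(\lambda)$ is continuous and $g$ has $m(\lambda)\in\{1,2\}$ zeros. Write the first of them as $t_0+\eta(\lambda)/\lambda$, where $|\eta(\lambda)|\le C$.

At this zero both $\Phi$ and $d\Phi/d\eta$ vanish. So $|1+We^{i\tau\eta}|=o(1+|W|)$, that is,
\begin{equation}\label{eq:quantization}
\kappa(y(\lambda))\,e^{\lambda\zeta(y(\lambda))+i\tau\eta(\lambda)}\to-1,\qquad\lambda\to\infty.
\end{equation}
Taking absolute values we get $\Re\zeta(y(\lambda))=O(1/\lambda)$. By Lemma~\ref{lm:zeta}, $y(\lambda)=y_*+O(1/\lambda)$, which proves the first assertion.

Fix a continuous branch of $\arg\kappa$ and put
$$
\Psi(\lambda)=\arg\kappa(y(\lambda))+\lambda\,\Im\zeta(y(\lambda))+\tau\eta(\lambda)=\lambda\,\Im\zeta(y_*)+O(1).
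$$
By (\ref{eq:quantization}), $\Psi(\lambda)$ lies within distance $1$ of the set $\pi+2\pi\Z$. Suppose that $m(\lambda)$ is constant on an interval. By Theorem~\ref{th:local} the zeros are continuous on that interval, and so is $\Psi$. Hence $\Psi$ varies there by at most $2$. Since $\Im\zeta(y_*)>0$, there is a constant $L$ such that
\begin{equation}\label{eq:L}
m(\lambda)\text{ is not constant on any interval of length }L.
\end{equation}

Let $\Lambda=\{\lambda>\lambda_0:m(\lambda)=2\}$, and suppose that $\Lambda$ has an accumulation point $\lambda^*>\lambda_0$. By Theorem~\ref{th:local}, $m(\lambda^*)=2$, and the analytic functions $\sigma_1(X(\lambda))$ and $\sigma_2(X(\lambda))$ agree on a sequence tending to $\lambda^*$. They are then identical, so $\Lambda$ contains a neighbourhood of $\lambda^*$. Thus the set of accumulation points is both open and closed in $(\lambda_0,\infty)$. By (\ref{eq:L}) it is not the whole half-line, so it is empty. Again by (\ref{eq:L}), $\Lambda$ meets every interval of length $L$ in $(\lambda_0,\infty)$. Let $\lambda_1<\lambda_2<\cdots$ be the elements of $\Lambda$ exceeding $\lambda_0+1$. Lemma~\ref{lm:slope} and Theorem~\ref{th:local} now give the second assertion.~~$\square$

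\textbf{Remark.} Numerically $c(y_*)$ is about $50$. At $\lambda=\lambda_n$ the weight that represents the function at its exact order has two double zeros. So no single local minimum can replace the test points of Theorem~\ref{th:criterion}.

\textbf{Remark.} It was conjectured in \cite[Conjecture~1]{KP16} that $G$ has no more zeros in $(0,1)$ than the function $v$ in (\ref{eq:muntz}). This is false. For the family (\ref{eq:family}), $v$ has at most two zeros in $(0,1)$ by Descartes' rule of signs, since $v(1)=0$. On the other hand, for $y=2/3$ Lemma~\ref{lm:asymptotics} shows that the number of zeros of $G$ tends to infinity with $\lambda$. If one does not insist on $a_1<b_1$, a smaller counterexample is $A=(3,3)$, $B=(1,6)$, for which $G(x)=x^3(6x^2-6x+1)$.

\paragraph{5. Non-existence of a finite formula.}
We recall some terminology. A subset of $\R^n$ is \emph{definable} from given sets and functions if it is described by a finite formula built from them, real constants, arithmetic operations, inequalities, logical connectives and quantifiers over real numbers. The given sets and functions generate an \emph{o-minimal} structure if every definable subset of $\R$ is a finite union of points and intervals. We use two known theorems.

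Van den Dries and Speissegger \cite{DS} proved that the exponential function, the gamma function on $(0,\infty)$ and the restrictions of all real analytic functions to compact boxes are definable in one o-minimal structure. This structure then also contains the logarithm, real powers, the arctangent, the polygamma functions on $(0,\infty)$, and the solutions of all finite systems of equations in these functions.

Hieronymi \cite{Hieronymi} proved that if $E\subset\R$ is closed and discrete, and $\phi:E^n\to\R$ has an image that is dense in some interval, then $\Z$ is definable from $\phi$.

\begin{theorem}\label{th:noformula}
For $q\le2$ the set $\P_q$ is described by finitely many linear inequalities. For every $q\ge3$ the following holds.

\emph{(a)} Neither $\P_q$ nor the exact order $\sigma^*$ of ${}_3F_2$ is definable in any o-minimal structure. In particular, neither is given by a finite formula in the exponential function, the gamma function on $(0,\infty)$ and analytic functions on compact boxes, even if quantifiers are allowed.

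\emph{(b)} The set $\Z$ is definable from $\P_q$, and the first-order theory of $(\R,+,\cdot,\P_q)$ is undecidable.
\end{theorem}
\textbf{Proof.} The first assertion is Lemma~\ref{lm:reduction}. For $q\ge3$, setting $a_j=b_j=1$ for $j>3$ shows that $\P_3$ is a section of $\P_q$. By Lemma~\ref{lm:order}, $\sigma^*$ is definable from $\P_3$. Differentiability at a point is expressed by a first-order formula. So the set
$$
E=\{\lambda\ge\lambda_1:~\sigma^*\text{ is not differentiable at }X(\lambda)\}
$$
is definable from $\sigma^*$. By Theorem~\ref{th:corners}, $E=\{\lambda_1,\lambda_2,\ldots\}$ is infinite, closed and discrete. This proves (a).

Since $\lambda_n\to\infty$ and $\lambda_{n+1}/\lambda_n\to1$, the quotients $\lambda_k/\lambda_n$ are dense in $(1,\infty)$. By Hieronymi's theorem $\Z$ is definable. The real constants in its definition can be removed by a quantifier, because $\Z$ is the only additive subgroup of $\R$ whose least positive element is $1$. The theory therefore interprets the arithmetic of the integers, and is undecidable.~~$\square$

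\textbf{Remark.} Theorem~\ref{th:noformula} does not exclude criteria involving functions that oscillate infinitely often, such as the sine on the whole line, or functions whose number of oscillations is unbounded in the parameters. It shows that such an ingredient is unavoidable. In Theorem~\ref{th:criterion} this ingredient is $G$ itself. For $q\ge4$ we have no analogue of Theorem~\ref{th:criterion}, and we do not know whether the number of zeros of a non-negative weight is bounded in terms of $q$ alone.

\end{document}
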